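\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The arcsine problem for integrated Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
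\noindent
We determine the law of the time $A$ that the integral of a Brownian motion spends above $0$ during $[0,1]$. To our knowledge, only its first five moments had been computed. We show that $\bbE[(pA+q(1-A))^{-1}]=\Theta'(0)/(pq)$ for all $p,q>0$, where $\Theta$ is a normalized conformal map of an explicit domain bounded by two hyperbolas. We deduce that $A$ has a real-analytic density on $(0,1)$, given by a ratio of Fredholm determinants with algebraic kernels. We also obtain a formula for every moment, and the asymptotics $\bbP(A\le x)\sim c\,x^{1/4}$ as $x\downarrow0$. The proof combines an excursion decomposition with a Wiener--Hopf argument for the duration and the final velocity of an excursion. It yields a duality under which successive excursions become successive visits of a planar diffusion to hyperbolas.\\[3pt]
\textit{MSC2020 classification:} 60J55; 60J65; 60G15; 30E25.
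\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

L\'evy's arcsine law \cite{Levy} states that the fraction of time a Brownian motion spends above $0$ has density $1/(\pi\sqrt{x(1-x)})$. Its proofs use the fact that the process starts afresh at each of its zeros. A differentiable process remembers its velocity when it crosses $0$, and the question is then much harder. We answer it for the simplest such process.

\subsection{The occupation time of integrated Brownian motion}

Let $(B_t)_{t\ge0}$ be a standard Brownian motion, with law $\bbP_v$ when $B_0=v$, and write $\bbP=\bbP_0$. Set
\begin{equation}
\zeta_t=\int_0^tB_s\,\dd s,\qquad A_t=\int_0^t\ind_{\{\zeta_s>0\}}\,\dd s,\qquad A=A_1 .
\end{equation}
The pair $(\zeta,B)$ is the Kolmogorov diffusion, known in physics as the random acceleration process, and we call $B$ its velocity. Under $\bbP$, scaling shows that $A_t$ has the law of $tA$, and symmetry that $A$ has the law of $1-A$. The problem is to find the law of $A$.

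\subsection{Overview of the literature and main contribution}

\paragraph*{Arcsine laws.}
Kac \cite{Kac} derived L\'evy's law by killing the process at two different rates on the two half-lines. Lamperti \cite{Lamperti} treated processes which regenerate when they change sign. Alsmeyer and Buckmann \cite{AB} treated additive functionals of positive recurrent Markov chains, where the memory of the velocity disappears in the limit. Neither of the last two settings contains $\zeta$.

\paragraph*{Zeros and persistence.}
McKean \cite{McKean} found the joint law of the first return time of $\zeta$ to $0$ and of the velocity at that time. Lachal \cite{Lachal} extended this to the $n$-th return. The probability that $\zeta$ stays below a positive level up to time $t$ decays like $t^{-1/4}$, see \cite{Goldman,Sinai,IW}, and Profeta and Simon \cite{PS} found the corresponding exponent for stable velocities. Building on Isozaki \cite{Isozaki}, Berger, B\'ethencourt and Tardif \cite{BBT} obtained sharp persistence asymptotics for a wide class of additive functionals, by an excursion decomposition and a bivariate Wiener--Hopf factorization. Occupation times of the functional are not considered there.

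\paragraph*{The occupation time.}
Majumdar, Rosso and Zoia \cite{MRZ} computed the law of the time at which $\zeta$ reaches its maximum on $[0,1]$. For Brownian motion, that time has the same law as the occupation time. Ouandji Boutcheng et al.\ \cite{OB} showed that this fails for $\zeta$: they found $\bbE[A^2]=3\sqrt3/(4\pi)$, and studied the law of $A$ by simulation. Burkhardt \cite{Burk17} then obtained the first five moments. We know of no later progress on the law itself.

\paragraph*{Main contribution.}
\begin{itemize}
\item We identify the Stieltjes transform of $A$, both as an exit probability and as the derivative of a conformal map (Theorem~\ref{thm:main}).
\item We invert it. This gives the density, its analyticity and all the moments (Theorem~\ref{thm:density}), as well as the behavior of the law near $0$ and $1$ (Theorem~\ref{thm:tail}).
\item We prove a duality for the lengths of the excursions of $\zeta$, which also gives the law of $A_t$ for every initial velocity (Theorem~\ref{thm:dual}).
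\end{itemize}

\section{Main results}

\subsection{Notation}

Throughout, $\lambda=x+iy$ denotes a complex number. For $p,q>0$ we define two branches of hyperbola and the domain between them:
\begin{equation}
\cH_p^{\pm}=\Big\{x=\pm\sqrt{2p+y^2/3}\Big\},\qquad
D_{p,q}=\Big\{-\sqrt{2p+y^2/3}<x<\sqrt{2q+y^2/3}\Big\}.
\end{equation}
Thus $D_{p,q}$ is bounded by $\cH_p^-$ on the left and by $\cH_q^+$ on the right. We write $D_{p,q}^+=D_{p,q}\cap\{y>0\}$.

For $\lambda$ with $y\ge0$, let $\bP_\lambda$ be the law of $W=X+iY$, where $X$ is a Brownian motion started at $x$ and $Y$ is an independent three-dimensional Bessel process started at $y$. In other words, $X$ is the first coordinate of a Brownian motion in $\bbR^4$ and $Y$ is the norm of the other three. Let $\sigma$ be the exit time of $W$ from $D_{p,q}$. Finally, set
\begin{equation}\label{def:Pi}
\Pi(p,q)=\bbE\bigg[\frac{pA}{pA+q(1-A)}\bigg],
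\quad\text{so that}\quad
\bbE\bigg[\frac1{pA+q(1-A)}\bigg]=\frac{\Pi(p,q)}p+\frac{1-\Pi(p,q)}q .
\end{equation}
Either of these functions of $(p,q)$ determines the law of $A$.

\subsection{Main results I: the Stieltjes transform}

\begin{theorem}\label{thm:main}
Let $p,q>0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Pi(p,q)=\bP_0(W_\sigma\in\cH_q^+)$.
\item There is a unique conformal map $\Theta$ from $D_{p,q}^+$ onto the upper half-plane such that $\Theta(0)=0$, $\Theta(\infty)=\infty$ and $\im\Theta(iy)\sim y^3/6$ as $y\to\infty$. It extends holomorphically across $0$, and
\[
\bbE\bigg[\frac1{pA+q(1-A)}\bigg]=\frac{\Theta'(0)}{pq}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If the hyperbolas are replaced by the vertical lines $x=-\sqrt{2p}$ and $x=\sqrt{2q}$, the probability in (i) becomes $\sqrt p/(\sqrt p+\sqrt q)$. This is the transform \eqref{def:Pi} of the arcsine law. Integrating the Brownian motion therefore amounts to bending the two lines.
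\end{remark}

\subsection{Main results II: density, moments and tails}

For $p,q\in\bbC\setminus(-\infty,0]$ and $\theta,\eta\in\bbR$, put $Q_p(\theta,\eta)=6p+\theta^2+\theta\eta+\eta^2$ and
\begin{equation}\label{def:ks}
k(\theta,\eta)=\frac{3(p-q)}{\pi}\,\frac{2\theta+\eta}{Q_p(\theta,\eta)Q_q(\theta,\eta)},\qquad
s(\theta)=\frac{\sqrt3}2\bigg(\frac{\theta}{\sqrt{\theta^2+8p}}+\frac{\theta}{\sqrt{\theta^2+8q}}\bigg),
\end{equation}
with the principal square root. We identify a kernel with the integral operator it defines on $C_b(\bbR)$. The Fredholm determinant of a kernel $\kappa$ is
\[
\det(1+\kappa)=\sum_{n\ge0}\frac1{n!}\int_{\bbR^n}\det\big[\kappa(\theta_a,\theta_b)\big]_{a,b\le n}\,\dd\theta_1\cdots\dd\theta_n .
\]
With $k_0(\theta,\eta)=s(\theta)k(0,\eta)$, we set $\Delta(p,q)=\det(1+ik)$ and $\Delta_0(p,q)=\det(1+ik+k_0)$.

\begin{theorem}\label{thm:density}
The series defining $\Delta$ and $\Delta_0$ converge absolutely, and the following hold.
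\begin{enumerate}[label=(\roman*)]
\item The variable $A$ has a density $f$, which is real-analytic on $(0,1)$ and is given by
\[
f(t)=\frac1{2\pi t(1-t)}\,\im\frac{\Delta_0\big(i(1-t),-it\big)}{\Delta\big(i(1-t),-it\big)} .
\]
Any zeros of the denominator in $(0,1)$ are isolated, and are removable singularities of the ratio.
\item Let $M=2A-1$, whose odd moments vanish. With $p=1+\gep$, $q=1-\gep$ and $|\gep|$ small,
\begin{equation}\label{eq:moments}
\sum_{n\ge0}\gep^{2n+1}\,\bbE\big[M^{2n}(1-M^2)\big]=\sum_{j\ge0}(-1)^j\,(k^{2j+1}s)(0).
\end{equation}
Only the terms $j\le n$ contribute to the coefficient of $\gep^{2n+1}$. Every moment of $A$ is thus a finite sum of explicit integrals of algebraic functions.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tail}
There is a constant $c\in(0,\infty)$ such that $\bbP(A\le t)=\bbP(A\ge1-t)\sim c\,t^{1/4}$ as $t\downarrow0$.
\end{theorem}

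\subsection{Main results III: excursion lengths and non-zero velocities}

Under $\bbP_v$ with $v\ne0$, the zeros of $\zeta$ form a sequence $0=T_0<T_1<T_2<\cdots$. We write $\ell_j=T_j-T_{j-1}$ for the length of the $j$-th excursion. The two processes are linked by the function
\begin{equation}
J(\lambda,v)=\e^{xv}\,\frac{\sin(yv)}{yv},
\end{equation}
with the convention $\sin(0)/0=1$. Note that $J(0,v)=1$ and $|J(\lambda,v)|\le\e^{xv}$.

\begin{theorem}\label{thm:dual}
Let $v>0$.
\begin{enumerate}[label=(\roman*)]
\item Let $p_1,\dots,p_n>0$. Put $\mathcal C_j=\cH_{p_j}^-$ for odd $j$ and $\mathcal C_j=\cH_{p_j}^+$ for even $j$. Let $S$ be the first time by which $W$ has visited $\mathcal C_n,\mathcal C_{n-1},\dots,\mathcal C_1$, in this order. Then
\[
\bbE_v\big[\e^{-p_1\ell_1-\dots-p_n\ell_n}\big]=\bE_0\big[J(W_S,v)\big].
\]
\item For $p,q>0$,
\[
\int_0^\infty\bbE_v\big[\e^{-pA_t-q(t-A_t)}\big]\,\dd t=\frac1p+\Big(\frac1q-\frac1p\Big)\,\bE_0\big[J(W_\sigma,v)\,;\,W_\sigma\in\cH_p^-\big].
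\]
\end{enumerate}
\end{theorem}

The case $v<0$ follows by symmetry.

\subsection{Two examples}

\paragraph*{The second moment.}
Take the coefficient of $\gep$ in \eqref{eq:moments} and substitute $t=\eta/\sqrt{8+\eta^2}$:
\[
\bbE[1-M^2]=\frac{6\sqrt3}\pi\int_{\bbR}\frac{\eta^2\,\dd\eta}{(6+\eta^2)^2\sqrt{8+\eta^2}}
=\frac{12\sqrt3}\pi\int_{-1}^1\frac{t^2\,\dd t}{(3+t^2)^2}=2-\frac{3\sqrt3}\pi .
\]
Hence $\bbE[A^2]=3\sqrt3/(4\pi)$, in agreement with \cite{OB}.

\paragraph*{Integrated random walks.}
Let $(V_j)$ be a centered random walk with finite non-zero variance. The zero set of $\zeta$ is Lebesgue-null, so Donsker's theorem shows that $\frac1n\#\{j\le n:V_1+\dots+V_j>0\}$ converges in law to $A$. The density $f$ therefore plays for integrated random walks the role that the arcsine density plays for random walks.

\section{Ideas of the proof and further comments}

\subsection{Ideas of the proof}

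The plan resembles that of \cite{BBT}, which suggested the use of excursions. One stops the path at an exponential time and cuts it into excursions. One then applies a Wiener--Hopf argument to a bivariate quantity, in which the elapsed time is carried along as a Laplace variable. We use none of the theorems of \cite{BBT}, and the two arguments differ in three places.

\medskip\noindent\textit{Where to cut.\ }
In \cite{BBT} the path is cut at the zeros of the velocity. Between two of them $\zeta$ is monotone, so its supremum can be read from its values at these times, which form a L\'evy process. The occupation time cannot be read in this way, since a piece that crosses $0$ shares its duration between the two sides. We cut at the zeros of $\zeta$ instead. Each piece then has a single killing rate, but consecutive pieces are linked by the velocity.

\medskip\noindent\textit{One excursion.\ }
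The transform of the pair (duration, final velocity) satisfies an identity of the usual Wiener--Hopf form, see \eqref{eq:WH}. The usual analyticity in a half-plane also holds, but in the variable $p\lambda-\lambda^3/6$ instead of $\lambda$. In the $\lambda$-plane it becomes a boundary condition on a hyperbola. As a result, one excursion of $\zeta$ acts on $J$ in the same way as running $W$ until it hits that hyperbola.

\medskip\noindent\textit{Many excursions.\ }
Positive and negative excursions involve different cubic variables, so their transforms cannot simply be multiplied. Hitting times of $W$, however, can be composed. The sum over all excursions then telescopes, and only the first exit of $W$ from $D_{p,q}$ remains.

\subsection{Comparison with the literature}

The law of a single excursion is McKean's \cite{McKean}, and Proposition~\ref{prop:one} is a new form of it. Iterating his density gives the joint law of $\ell_1,\dots,\ell_n$ as a multiple integral. When all the rates are equal, a Kontorovich--Lebedev transform diagonalizes the iteration \cite{McKean,Lachal}. That transform depends on the rate, which is the obstacle when $p\ne q$. The advantage of Theorem~\ref{thm:dual}-(i) is that it can be summed over $n$ for unequal rates.

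Several ingredients have well-known relatives. The two killing rates are Kac's device \cite{Kac}. Our cubic is the phase of the Airy functions used for this process in \cite{Burk93,GJW}. Boundary value problems on a hyperbola occur for reflected Brownian motion in a quadrant \cite{BF,FR}, and the telescoping sum is a version of Schwarz's alternating method. In Section~\ref{sec:density} we subtract two Cauchy integrals to obtain a Fredholm equation, a classical step for boundary problems with a shift \cite{Lit}.

\subsection{Related problems and open questions}

Our formulas are exact but not elementary, and we do not know whether $\Theta$ can be written with classical special functions. We have not evaluated the constant $c$ of Theorem~\ref{thm:tail}, and we do not prove the local version $f(t)\sim\frac c4t^{-3/4}$. It would also be interesting to treat the other additive functionals of \cite{BBT}. Our argument uses that $\zeta'$ is linear in the velocity.

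\subsection{Organization of the paper}

Section~\ref{sec:WH} contains the Wiener--Hopf argument and the proof of Theorem~\ref{thm:dual}. Theorems~\ref{thm:main}, \ref{thm:density} and~\ref{thm:tail} are proved in Sections~\ref{sec:main}, \ref{sec:density} and~\ref{sec:tail}. The letter $C$ denotes constants which may depend on $p$ and $q$.

\section{Excursion decomposition and Wiener--Hopf argument}\label{sec:WH}

\subsection{Preliminaries}

\paragraph*{Zeros of $\zeta$.}
We use the following classical facts \cite{McKean}. Under $\bbP_v$ with $v\ne0$, the pair $(\zeta,B)$ a.s.\ never visits $(0,0)$. The times $T_n$ are a.s.\ finite and tend to infinity, and the velocities $B_{T_n}$ are non-zero and alternate in sign.

\paragraph*{The cubic.}
For $p>0$, set
\[
R_p(\lambda)=p\lambda-\frac{\lambda^3}6,\qquad w_p(\theta)=p\theta+\frac{\theta^3}6 .
\]
Then $R_p(i\theta)=iw_p(\theta)$ and $R_p'(i\theta)=w_p'(\theta)=p+\theta^2/2$. Moreover
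\begin{equation}\label{eq:imR}
\im R_p(\lambda)=y\Big(p-\frac{H(\lambda)}2\Big),\qquad\text{where }H(\lambda)=x^2-\frac{y^2}3 ,
\end{equation}
so $R_p$ is real on $\cH_p^\pm$. With $a=\sqrt{2p}$, the map $\omega\mapsto2a\sin\omega$ is conformal from the strip $|\re\omega|<\pi/6$ onto $D_{p,p}$, and
\begin{equation}\label{eq:cheb}
R_p(2a\sin\omega)=\frac{a^3}3\sin3\omega .
\end{equation}
Hence $R_p$ maps $D_{p,p}$ conformally onto the plane slit along $(-\infty,-a^3/3]$ and $[a^3/3,\infty)$. It preserves the signs of the real and imaginary parts there, and it sends $\cH_p^-$ and $\cH_p^+$ to the left and right slits.

\paragraph*{The process $W$.}
Almost surely, $Y_t>0$ for all $t>0$ and $Y_t\to\infty$. The generator of $W$ is $\frac12(\partial_x^2+\partial_y^2)+y^{-1}\partial_y$. It annihilates a function $u$ on an open subset of $\{y>0\}$ if and only if $yu$ is harmonic there.

By scaling, $\bP_\lambda(X_t>\sqrt{2p+Y_t^2/3})$ has a positive limit as $t\to\infty$. The tail $\sigma$-field of Brownian motion in $\bbR^4$ is trivial, so this inequality a.s.\ holds at arbitrarily large times. The same is true with $-X$ in place of $X$. Thus $W$ a.s.\ visits each branch $\cH_p^\pm$ at arbitrarily large times.

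\subsection{A Wiener--Hopf identity for one excursion}

Fix $v>0$ and $p>0$, write $T=T_1$, and define
\[
G(\theta)=\bbE_v\bigg[\int_0^T\e^{-pt+i\theta B_t}\,\dd t\bigg],\qquad\theta\in\bbR .
\]
It\^o's formula for $\e^{-pt+i\theta B_t}$ gives
\begin{equation}\label{eq:WH}
\e^{i\theta v}-\bbE_v\big[\e^{-pT+i\theta B_T}\big]=\Big(p+\frac{\theta^2}2\Big)G(\theta).
\end{equation}
Since $B_T<0$, the expectation on the left extends holomorphically in $\lambda=i\theta$ to the right half-plane. The next lemma extends $G$ to the left.

\begin{lemma}\label{lem:hardy}
There is a function $g$, continuous on $\{\re z\le0\}$ and holomorphic in its interior, such that $G(\theta)=g(R_p(i\theta))$ for all $\theta\in\bbR$. It is real on $(-\infty,0]$ and satisfies $|g(z)|\le C(1+|z|)^{-2/3}$.
\end{lemma}

\begin{proof}
Write $w=w_p$. For $F>0$, let
\[
G_F(\theta)=\bbE_v\bigg[\int_0^T\e^{-pt-F\zeta_t+i\theta B_t}\,\dd t\bigg].
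\]
We have $\zeta\ge0$ on $[0,T]$ and $\bbE_v\int_0^\infty\e^{-pt}|B_t|\,\dd t<\infty$, so $G_F$ is of class $C^1$. It is the Fourier transform of a finite absolutely continuous measure, so it tends to $0$ at $\pm\infty$.

The process $\e^{-pt}(1-\e^{-F\zeta_t})\e^{i\theta B_t}$ vanishes at $t=0$ and at $t=T$. Its martingale part, stopped at $T$, is bounded in $L^2$. Taking expectations in It\^o's formula gives
\[
0=-w'(\theta)\big(G(\theta)-G_F(\theta)\big)-iFG_F'(\theta),
\]
which can be rewritten as
\[
\frac{\dd}{\dd\theta}\Big(\e^{iw(\theta)/F}G_F(\theta)\Big)=\frac iF\,\e^{iw(\theta)/F}\,G(\theta)\,w'(\theta).
\]
Set $\widetilde G=G\circ w^{-1}$. We integrate the last identity and take $F=1/\xi$:
\begin{equation}\label{eq:vanish}
\lim_{L\to\infty}\int_{-L}^L\e^{i\xi r}\,\widetilde G(r)\,\dd r=0\qquad\text{for every }\xi>0 .
\end{equation}

By \eqref{eq:WH} we have $|G(\theta)|\le2/(p+\theta^2/2)$. Hence $|\widetilde G(r)|\le C(1+|r|)^{-2/3}$, and $\widetilde G\in L^2(\bbR)$. The truncated integrals in \eqref{eq:vanish} converge in $L^2(\dd\xi)$ to the Fourier--Plancherel transform of $\widetilde G$, which therefore vanishes a.e.\ on $(0,\infty)$. It follows that $\widetilde G(r)=\int_0^\infty\e^{i\xi r}\gamma(\xi)\,\dd\xi$ in the $L^2$ sense, for some $\gamma\in L^2(0,\infty)$. The function $\gamma$ is real because $\widetilde G(-r)=\overline{\widetilde G(r)}$.

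Define $g(z)=\int_0^\infty\e^{\xi z}\gamma(\xi)\,\dd\xi$ for $\re z<0$. This is the Poisson integral of the bounded continuous function $ir\mapsto\widetilde G(r)$. So $g$ is bounded, it extends continuously to the imaginary axis, and $g(ir)=\widetilde G(r)$. Finally, $(1-z)^{2/3}g(z)$ has polynomial growth and is bounded on the imaginary axis. It is therefore bounded, by the Phragm\'en--Lindel\"of principle.
\end{proof}

\subsection{From one excursion to one hyperbola}

Let $S_p^\pm$ be the hitting time of $\cH_p^\pm$ by $W$.

\begin{proposition}\label{prop:one}
Let $p>0$ and $y\ge0$. If $v>0$ and $x\ge0$, then
\begin{equation}\label{eq:one}
\bbE_v\big[\e^{-pT_1}J(\lambda,B_{T_1})\big]=\bE_\lambda\big[J(W_{S_p^-},v)\big].
\end{equation}
If $v<0$ and $x\le0$, the same identity holds with $S_p^+$ in place of $S_p^-$. In both cases the variables under the expectations are bounded by $1$.
\end{proposition}

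\begin{proof}
Since $J(-\bar\lambda,-v)=J(\lambda,v)$, it is enough to treat $v>0$. The bound by $1$ follows from $|J(\lambda,v)|\le\e^{xv}$. Put $E(\lambda,v)=\int_0^\lambda\e^{zv}\,\dd z$, so that $\im E(\lambda,v)=yJ(\lambda,v)$.

\medskip\noindent\textit{Step 1: the left of the imaginary axis.}
Let $\Omega^-=D_{p,p}\cap\{x<0\}$. On its closure, define
\[
N(\lambda)=\int_0^{R_p(\lambda)}g(z)\,\dd z,
\]
with $g$ from Lemma~\ref{lem:hardy}. This makes sense because $R_p$ maps $\overline{\Omega^-}$ into $\{\re z\le0\}$. The function $N$ is continuous on $\overline{\Omega^-}$ and holomorphic in $\Omega^-$. It is real on $\cH_p^-$ and on $[-\sqrt{2p},0]$, where $R_p$ is real and non-positive.

Its derivative $R_p'(\lambda)g(R_p(\lambda))$ is bounded, by the estimate on $g$. Every point of $\overline{\Omega^-}$ is joined to $\cH_p^-$ or to the real axis by a vertical segment in $\overline{\Omega^-}$ of length at most $|y|$. Therefore
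\begin{equation}\label{eq:imN}
|\im N(\lambda)|\le C|y|\qquad\text{on }\overline{\Omega^-}.
\end{equation}

\noindent\textit{Step 2: gluing.}
Define
\[
\Lambda(\lambda)=
\begin{cases}
\bbE_v\big[\e^{-pT}E(\lambda,B_T)\big]&\text{if }x\ge0,\\[2pt]
E(\lambda,v)-N(\lambda)&\text{if }\lambda\in\overline{\Omega^-}.
\end{cases}
\]
For $x\ge0$ we have $|E(\lambda,B_T)|\le|\lambda|$. So the first expression is continuous on $\{x\ge0\}$ and holomorphic in $\{x>0\}$. Integrating \eqref{eq:WH} in $\theta$ shows that the two expressions agree on the imaginary axis. By Morera's theorem, $\Lambda$ is holomorphic in the whole region $\Omega=\{x>-\sqrt{2p+y^2/3}\}$. It is continuous on $\overline\Omega$ and real on the real axis.

\medskip\noindent\textit{Step 3: optional stopping.}
Let $u=\im\Lambda/y$ for $y>0$, and $u=\Lambda'$ at the real points of $\Omega$. Then $u$ is continuous on $\Omega\cap\{y\ge0\}$ and on $\overline\Omega\cap\{y>0\}$. For $x\ge0$ it equals the left-hand side of \eqref{eq:one}, first for $y>0$ and then for $y=0$ by continuity. It is bounded by \eqref{eq:imN}, and it equals $J(\cdot,v)$ on $\cH_p^-\cap\{y>0\}$.

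Since $yu$ is harmonic and $Y_t>0$ for $t>0$, the process $u(W_{t\wedge S_p^-})$, $t>0$, is a bounded martingale. It tends to $u(\lambda)$ as $t\downarrow0$ and to $J(W_{S_p^-},v)$ as $t\to\infty$. This proves \eqref{eq:one}.
\end{proof}

\subsection{Summing over excursions: proof of Theorem~\ref{thm:dual}}

\begin{proof}[Proof of (i)]
We prove by induction on $n$ that, whenever $y\ge0$ and $(-1)^{n-1}x\ge0$,
\begin{equation}\label{eq:ind}
\bbE_v\big[\e^{-p_1\ell_1-\dots-p_n\ell_n}J(\lambda,B_{T_n})\big]=\bE_\lambda\big[J(W_S,v)\big].
\end{equation}
Taking $\lambda=0$ then gives (i). The case $n=1$ is Proposition~\ref{prop:one}.

Let $n\ge2$, and let $S'$ be the hitting time of $\mathcal C_n$. The velocity $B_{T_{n-1}}$ has the sign of $(-1)^{n-1}$. We apply the strong Markov property of $(\zeta,B)$ at $T_{n-1}$, then Proposition~\ref{prop:one} and Fubini's theorem. The left-hand side of \eqref{eq:ind} becomes
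\[
\int\bP_\lambda(W_{S'}\in\dd\lambda')\;\bbE_v\big[\e^{-p_1\ell_1-\dots-p_{n-1}\ell_{n-1}}J(\lambda',B_{T_{n-1}})\big].
\]
On $\mathcal C_n$ we have $(-1)^{n-2}\re\lambda'>0$, so the induction hypothesis applies at $\lambda'$. The strong Markov property of $W$ at $S'$ gives \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $K_t=pA_t+q(t-A_t)$ and $m_n=\bbE_v[\e^{-K_{T_n}}]$. Then $m_0=1$ and $m_n\to0$. During the $n$-th excursion, $K$ grows at rate $p$ if $n$ is odd and at rate $q$ if $n$ is even. Integrating over each excursion gives
\begin{equation}\label{eq:sum}
\begin{split}
\int_0^\infty\bbE_v[\e^{-K_t}]\,\dd t&=\sum_{j\ge1}\Big(\frac{m_{2j-2}-m_{2j-1}}p+\frac{m_{2j-1}-m_{2j}}q\Big)\\
&=\frac1p+\Big(\frac1q-\frac1p\Big)\sum_{j\ge1}(m_{2j-1}-m_{2j}).
\end{split}
\end{equation}

Under $\bP_0$, let $\sigma_1=\sigma$. Let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $W$ hits the other one of the two branches $\cH_p^-$ and $\cH_q^+$. These times are finite. They tend to infinity, because the branches are at positive distance from each other. Put $d_j=J(W_{\sigma_j},v)$ and $\mathcal L=\{W_\sigma\in\cH_p^-\}$.

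We now compute $m_n$ by (i), with $p_j=p$ for odd $j$ and $p_j=q$ for even $j$. The itinerary has $n$ stages, alternates between the two branches, and ends on $\cH_p^-$. The time $S$ at which it is completed is as follows:
\[
\begin{array}{c|cc}
&\text{on }\mathcal L&\text{on }\mathcal L^c\\\hline
n=2j-1&\sigma_{2j-1}&\sigma_{2j}\\
n=2j&\sigma_{2j+1}&\sigma_{2j}
\end{array}
\]
The contributions of $\mathcal L^c$ cancel, so $m_{2j-1}-m_{2j}=\bE_0[d_{2j-1}-d_{2j+1}\,;\mathcal L]$.

On $\mathcal L$, the point $W_{\sigma_{2j+1}}$ lies on $\cH_p^-$ and its imaginary part tends to infinity. Its real part therefore tends to $-\infty$, and $d_{2j+1}\to0$ with $|d_{2j+1}|\le1$. By dominated convergence, the last series in \eqref{eq:sum} equals $\bE_0[d_1;\mathcal L]$.
\end{proof}

\section{The Stieltjes transform: proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The exit probability}

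We let $v\downarrow0$ in Theorem~\ref{thm:dual}-(ii). The law of $\zeta$ under $\bbP_v$ is that of $(\zeta_t+vt)_{t\ge0}$ under $\bbP$, and the zero set of $\zeta$ is a.s.\ Lebesgue-null. By dominated convergence and scaling, the left-hand side tends to
\[
\int_0^\infty\bbE\big[\e^{-t(pA+q(1-A))}\big]\,\dd t=\bbE\bigg[\frac1{pA+q(1-A)}\bigg].
\]
On the right-hand side, $J(W_\sigma,v)\to1$ boundedly on $\{W_\sigma\in\cH_p^-\}$. Comparing with \eqref{def:Pi} gives $1-\Pi(p,q)=\bP_0(W_\sigma\in\cH_p^-)$ when $p\ne q$. When $p=q$, both sides equal $1/2$ by symmetry. This proves (i).

\subsection{The conformal map}

For $\lambda\in D_{p,q}$ with $y\ge0$, define
\begin{equation}\label{def:U}
u(\lambda)=\bP_\lambda(W_\sigma\in\cH_q^+),\qquad U(\lambda)=y\,u(\lambda).
\end{equation}
Seen in $\bbR^4$, the function $u$ is the harmonic measure of one of the two boundary components of a smooth domain. It is thus smooth inside and continuous up to the boundary. Consequently $U$ is harmonic in $D_{p,q}^+$, and we extend it to a harmonic function on $D_{p,q}$, odd in $y$. By (i), it satisfies
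\begin{equation}\label{eq:Uprop}
|U|\le|y|,\qquad U=0\ \text{ on }\cH_p^-,\qquad U=y\ \text{ on }\cH_q^+,\qquad\partial_yU(0)=\Pi(p,q).
\end{equation}

Consider the harmonic function $h=\im R_p+(q-p)U$ on $D_{p,q}^+$. We have $H=2p$ on $\cH_p^-$ and $H=2q$ on $\cH_q^+$, so \eqref{eq:imR} gives
\begin{equation}\label{eq:h}
\frac{h(\lambda)}y=p\big(1-u(\lambda)\big)+q\,u(\lambda)-\frac{H(\lambda)}2=\frac12\Big(\bE_\lambda[H(W_\sigma)]-H(\lambda)\Big).
\end{equation}
In particular $h$ vanishes continuously at every finite boundary point of $D_{p,q}^+$.

The process $H(W_t)=(X_t^2-t)-\frac13(Y_t^2-3t)$ is a martingale, and it is bounded above by $2\max(p,q)$ up to time $\sigma$. Fatou's lemma gives $\bE_\lambda[H(W_\sigma)]\ge H(\lambda)$, that is $h\ge0$. We also have $h(iy)=y^3/6+O(y)$ as $y\to\infty$.

The domain $D_{p,q}^+$ is a Jordan domain on the Riemann sphere. So it has a conformal map $\Theta_0$ onto the upper half-plane which extends to a homeomorphism of the closures fixing $0$ and $\infty$. This map is unique up to a positive factor. A positive harmonic function on the upper half-plane which vanishes continuously on $\bbR$ is a multiple of $\im z$. Hence $h=\im\Theta$ for exactly one positive multiple $\Theta$ of $\Theta_0$, and this is the only multiple with $\im\Theta(iy)\sim y^3/6$.

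By Schwarz reflection, $\Theta$ extends across $0$. Letting $\lambda=iy\to0$ in \eqref{eq:h} gives
\[
\Theta'(0)=p\big(1-\Pi(p,q)\big)+q\,\Pi(p,q).
\]
Together with \eqref{def:Pi}, this proves (ii). \qed

\section{The density and the moments: proof of Theorem~\ref{thm:density}}\label{sec:density}

\subsection{A Fredholm equation}

Let $p,q>0$. Let $\Psi$ be the holomorphic function on $D_{p,q}$ with $\im\Psi=U$ and $\Psi(0)=0$. Define
\[
\phi_+(\theta)=\Psi'(i\theta),\qquad\phi_-=1-\phi_+,\qquad\phi=\phi_+-\phi_- .
\]
By \eqref{eq:Uprop}, we have $\phi(0)=2\Pi(p,q)-1$.

\begin{lemma}\label{lem:fred}
The function $\phi$ is bounded and smooth, and $(1+ik)\phi=is$.
\end{lemma}

\begin{proof}
\textit{Step 1: extension to a half-plane.}
Let $\rho$ be the inverse of $R_p:D_{p,p}\to R_p(D_{p,p})$. For $\delta>0$, put $\mathcal N_\delta=\{|\re z|<\delta(1+|\im z|)\}$. From \eqref{eq:cheb} we get $1+|\rho(z)|\asymp(1+|z|)^{1/3}$, and $|\rho'(z)|\le C(1+|z|)^{-2/3}$ on $\mathcal N_\delta$ for small $\delta$. The map $\rho$ preserves the imaginary axis, and $D_{p,q}$ contains some $\mathcal N_{\delta'}$. Hence $\rho(\mathcal N_\delta)\subset D_{p,q}$ if $\delta$ is small enough.

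The function $U\circ\rho$ is odd in $\im z$ and tends to $0$ on the left slit, by \eqref{eq:Uprop}. By Schwarz reflection it extends harmonically to $\{\re z<0\}\cup\mathcal N_\delta$, where it is bounded by $C(1+|z|)^{1/3}$. Around each point $z$ with $\re z\le0$, this region contains a disc of radius comparable to $1+|z|$.

The interior gradient estimate now shows that $g_+=(\Psi\circ\rho)'$ extends holomorphically to a neighborhood of $\{\re z\le0\}$, with
\[
|g_+(z)|\le C(1+|z|)^{-2/3}\qquad\text{for }\re z\le0 .
\]
Since $\phi_+(\theta)=w_p'(\theta)\,g_+(iw_p(\theta))$, the function $\phi_+$ is bounded and smooth.

\medskip\noindent\textit{Step 2: two Cauchy integrals.}
The function $r\mapsto g_+(ir)$ is holomorphic in the upper half-plane and decays at infinity. Cauchy's formula gives
\[
g_+(ir)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\bbR\frac{g_+(ir')}{r'-r}\,\dd r',\qquad r\in\bbR .
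\]
After the substitution $r=w_p(\theta)$, $r'=w_p(\eta)$, this reads $\phi_+=\mathsf C_p\phi_+$, where
\[
(\mathsf C_p\varphi)(\theta)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\bbR\frac{w_p'(\theta)}{w_p(\eta)-w_p(\theta)}\,\varphi(\eta)\,\dd\eta .
\]
The kernel is $O(|\eta|^{-3})$ as $|\eta|\to\infty$, so $\mathsf C_p\varphi$ is defined for every bounded smooth $\varphi$.

The imaginary part of $\lambda-\Psi(\lambda)$ vanishes on $\cH_q^+$. The same argument, with $R_q$ and the right half-plane, gives $\phi_-=-\mathsf C_q\phi_-$. As $\phi_\pm=(1\pm\phi)/2$, we obtain
\begin{equation}\label{eq:CC}
\phi=\tfrac12(\mathsf C_p1+\mathsf C_q1)+\tfrac12(\mathsf C_p-\mathsf C_q)\phi .
\end{equation}

\noindent\textit{Step 3: computation of the kernels.}
We have $w_p(\eta)-w_p(\theta)=\frac16(\eta-\theta)Q_p(\theta,\eta)$, whence
\[
\frac{w_p'(\theta)}{w_p(\eta)-w_p(\theta)}=\frac1{\eta-\theta}-\frac{2\theta+\eta}{Q_p(\theta,\eta)} .
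\]
The singular term does not depend on $p$. So $\frac12(\mathsf C_p-\mathsf C_q)$ has kernel
\[
\frac{2\theta+\eta}{2\pi i}\Big(\frac1{Q_q}-\frac1{Q_p}\Big)=-ik(\theta,\eta).
\]
Next, write $Q_p=(\eta+\frac\theta2)^2+\frac34(\theta^2+8p)$ and $2\theta+\eta=(\eta+\frac\theta2)+\frac32\theta$. Integrating over $[-L,L]$ and letting $L\to\infty$, we find
\[
(\mathsf C_p1)(\theta)=-\frac1{\pi i}\cdot\frac{3\theta}2\int_\bbR\frac{\dd\eta}{Q_p(\theta,\eta)}=\frac{i\sqrt3\,\theta}{\sqrt{\theta^2+8p}} .
\]
Thus \eqref{eq:CC} is the equation $\phi=is-ik\phi$.
\end{proof}

\subsection{Determinants and moments}

Let $p,q$ range over a compact subset of $\bbC\setminus(-\infty,0]$. Then $|Q_p|$ and $|Q_q|$ are at least $C^{-1}(1+\theta^2+\eta^2)$, with a uniform constant. Therefore
\begin{equation}\label{eq:kbound}
|s(\theta)|\le C,\qquad|k(\theta,\eta)|+|k_0(\theta,\eta)|\le C|p-q|\,(1+|\eta|)^{-3}.
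\end{equation}
So $k$ and $k_0$ are bounded continuous kernels with respect to the finite measure $(1+|\eta|)^{-3}\dd\eta$, and Fredholm's classical theory applies. By Hadamard's inequality, the series $\Delta$ and $\Delta_0$ converge absolutely and locally uniformly. They define holomorphic functions on $(\bbC\setminus(-\infty,0])^2$. We have $\Delta(1,1)=1$, and a change of variables gives $\Delta(\tau p,\tau q)=\Delta(p,q)$ for $\tau>0$.

Let $p,q$ be real and close to $1$. By \eqref{eq:kbound}, the operator $k$ has norm less than $1$ on $C_b(\bbR)$. Since $s(0)=0$, Lemma~\ref{lem:fred} gives
\begin{equation}\label{eq:phi0}
2\Pi(p,q)-1=\phi(0)=-i(k\phi)(0)=\big(k(1+ik)^{-1}s\big)(0).
\end{equation}
The operator $k_0$ has rank one: $k_0\varphi=(k\varphi)(0)\,s$. Multiplicativity of Fredholm determinants then yields
\[
\Delta_0=\Delta\cdot\Big(1+\big(k(1+ik)^{-1}s\big)(0)\Big)=2\,\Pi\,\Delta .
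\]
The expectation defining $\Pi$ is holomorphic on $\{\re p>0,\ \re q>0\}$. By analytic continuation,
\begin{equation}\label{eq:det}
\Delta_0(p,q)=2\,\Pi(p,q)\,\Delta(p,q)\qquad\text{whenever }\re p>0\text{ and }\re q>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:density}-(ii)]
We expand \eqref{eq:phi0} as $\sum_{n\ge0}(-i)^n(k^{n+1}s)(0)$. The function $s$ is odd. Since $k(-\theta,-\eta)=-k(\theta,\eta)$, the operator $k$ exchanges odd and even functions. So only even $n$ contribute, which gives the right-hand side of \eqref{eq:moments}. On the other hand, for $p=1+\gep$ and $q=1-\gep$,
\[
2\Pi(p,q)-1=\bbE\bigg[\frac{M+\gep}{1+\gep M}\bigg]=\bbE\bigg[M+\frac{\gep(1-M^2)}{1+\gep M}\bigg].
\]
As $M$ is symmetric, this is the left-hand side of \eqref{eq:moments}. Finally, $\|k\|=O(|\gep|)$ by \eqref{eq:kbound}, so the terms $j>n$ sum to $O(|\gep|^{2n+3})$.
\end{proof}

\subsection{Inversion}

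\begin{lemma}\label{lem:atoms}
The law of $A$ has no atom.
\end{lemma}

\begin{proof}
The points $0$ and $1$ are not atoms. Indeed, the event that $\zeta$ is positive at arbitrarily small times has probability at least $1/2$, hence probability $1$ by Blumenthal's law. The same holds for $-\zeta$.

Write $B_t=b_t+tB_1$ on $[0,1]$, where the bridge $b$ is independent of $B_1$. The function $\beta(t)=2t^{-2}\int_0^tb_r\,\dd r$ is continuous on $(0,1]$, and $A=\nu(-B_1)$ with $\nu(a)=\mathrm{Leb}\{t\in(0,1]:\beta(t)>a\}$.

Suppose that $\nu(a)=\nu(a')\in(0,1)$ with $a<a'$. Then $\beta$ takes a value at most $a$ and a value greater than $a'$. The open set $\{a<\beta<a'\}$ is therefore non-empty, which contradicts $\nu(a)=\nu(a')$. So $\nu$ takes each value in $(0,1)$ at most once. Conditioning on $b$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}-(i)]
For $\im z>0$, take $p=i(1-z)$ and $q=-iz$. Then $\re p=\re q>0$ and $pA+q(1-A)=i(A-z)$. By \eqref{def:Pi},
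\begin{equation}\label{eq:Sz}
\Sigma(z):=\bbE\bigg[\frac1{i(A-z)}\bigg]=\frac iz-\frac{i\,\Pi\big(i(1-z),-iz\big)}{z(1-z)} .
\end{equation}

The functions $z\mapsto\Delta(i(1-z),-iz)$ and $z\mapsto\Delta_0(i(1-z),-iz)$ are holomorphic on the plane deprived of the two vertical half-lines going down from $0$ and from $1$. The first is not identically zero: at $z=i\tau$ it equals $\Delta(1+i/\tau,1)$, which tends to $1$ as $\tau\to\infty$. By \eqref{eq:det}, $\Sigma$ extends meromorphically from the upper half-plane to this connected set, which contains $(0,1)$.

For $t\in(0,1)$, dominated convergence and Lemma~\ref{lem:atoms} give
\[
\lim_{\delta\downarrow0}\delta\,\Sigma(t+i\delta)=\bbP(A=t)=0 .
\]
So $\Sigma$ has no pole at $t$, and it is holomorphic in a neighborhood of $(0,1)$.

Now $\frac1\pi\re\Sigma(t+i\delta)$ is the Poisson integral of the law of $A$. It converges to $\frac1\pi\re\Sigma(t)$ as $\delta\downarrow0$, locally uniformly on $(0,1)$. Hence $A$ has the real-analytic density $f=\frac1\pi\re\Sigma$ on $(0,1)$, and it puts no mass on $\{0,1\}$. Taking real parts in \eqref{eq:Sz}, with $\Pi$ replaced by $\Delta_0/(2\Delta)$, gives the stated formula.
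\end{proof}

\section{The tails: proof of Theorem~\ref{thm:tail}}\label{sec:tail}

\noindent\textit{Step 1: straightening the left boundary.}
Take $p=\gep$ and $q=1$, and set $a=\sqrt{2\gep}$. Let $U_a$ be the function \eqref{def:U} for these parameters. The formula
\[
\chi_a(2a\sin\omega)=2a^{3/2}\sin\Big(\frac{3\omega}2-\frac\pi4\Big),\qquad-\frac\pi6<\re\omega<\frac\pi2,\quad\im\omega>0,
\]
defines a conformal map $\chi_a$ from $\{y>0,\ x>-\sqrt{a^2+y^2/3}\}$ onto the upper half-plane. It is holomorphic near $0$, with
\begin{equation}\label{eq:chi}
\chi_a(0)=-\sqrt2\,a^{3/2},\qquad\chi_a'(0)=\frac3{2\sqrt2}\,a^{1/2}.
\end{equation}
Moreover $\chi_a(\lambda)=a^{3/2}\chi_1(\lambda/a)$, and $\chi_1(\lambda)\sim\lambda^{3/2}$ uniformly as $\lambda\to\infty$. Hence $\chi_a^{-1}(z)\to z^{2/3}$ as $a\downarrow0$, uniformly on bounded subsets of the closed upper half-plane.

The branch $\cH_1^+$ is at distance $\sqrt2$ from the origin. So for small $a$, the function $V_a=U_a\circ\chi_a^{-1}$ is harmonic on the upper half of the unit disc. It is bounded by $\sqrt2$ and vanishes on the diameter. We extend it to the disc by reflection.

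\medskip\noindent\textit{Step 2: passing to the limit.}
Let $D_0^+=\{y>0,\ -y/\sqrt3<x<\sqrt{2+y^2/3}\}$. As $a$ decreases, the left boundary moves to the right, so $U_a$ decreases on $D_0^+$. It stays above $y$ times the probability that $W$ hits $\cH_1^+$ before the ray $\{x=-y/\sqrt3\}$, and this probability is positive. By Harnack's theorem, $U_a$ converges locally uniformly on $D_0^+$ to a positive harmonic function $U_{0+}$.

It follows that $V_a(z)\to U_{0+}(z^{2/3})$ on the upper half-disc. The $V_a$ are uniformly bounded and odd in $\im z$. They therefore converge locally uniformly in the disc, together with their derivatives, to a harmonic function $V$. This function is positive above the diameter and vanishes on it, so $\partial_yV(0)>0$ by Hopf's lemma. By \eqref{eq:Uprop} and \eqref{eq:chi},
\[
\Pi(\gep,1)=\partial_yU_a(0)=\chi_a'(0)\,\partial_yV_a\big(\chi_a(0)\big)\sim c_0\,\gep^{1/4}\qquad\text{as }\gep\downarrow0,
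\]
where $c_0=3\cdot2^{-5/4}\,\partial_yV(0)\in(0,\infty)$.

\medskip\noindent\textit{Step 3: Tauberian argument.}
Let $Z=(1-A)/A$. Then
\[
\int_0^\infty\e^{-\gep t}\,\bbE[\e^{-tZ}]\,\dd t=\bbE\Big[\frac1{\gep+Z}\Big]=\frac{\Pi(\gep,1)}{\gep}\sim c_0\,\gep^{-3/4}.
\]
Karamata's Tauberian theorem and the monotone density theorem \cite[\S1.7]{BGT} give $\bbE[\e^{-tZ}]\sim c_0\,t^{-1/4}/\Gamma(3/4)$ as $t\to\infty$. A second application of Karamata's theorem gives
\[
\bbP(Z\le z)\sim\frac{c_0}{\Gamma(3/4)\Gamma(5/4)}\,z^{1/4}\qquad\text{as }z\downarrow0 .
\]
Since $\{A\ge1-t\}=\{Z\le t/(1-t)\}$ and $A$ has the law of $1-A$, the theorem follows. \qed

\end{document}
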